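\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[At most 10 cylinders mutually touch: a dimension count]{At most 10 cylinders mutually touch:\\ a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C17, 52A40, 15A63}

\begin{abstract}
Let $N$ be the largest size of a family of pairwise touching congruent infinite cylinders in $\R^3$.
We give a short proof of the bound $N\leq 10$ of Dillon, Koizumi, and Luo.
It uses the spectral theorem and the fact that $10$ homogeneous linear equations in $11$ unknowns have a nonzero solution, and it needs neither Ramsey theory nor a computer.
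One application of the Cauchy--Schwarz inequality extends the proof to H\"ofer's bound $N\leq 9$.
\end{abstract}

\maketitle

\section{Introduction}

How many congruent infinite circular cylinders in $\R^3$ can touch one another pairwise?
This question goes back to Littlewood \cite{Littlewood}.
After passing to the axes and rescaling, the answer $N$ is the maximum size of a set of lines in $\R^3$ whose pairwise distances all equal $1$.

Seven such lines were found by Boz\'oki, Lee, and R\'onyai \cite{BLR}.
The upper bound $24$ of A.~Bezdek \cite{Bezdek} was lowered to $18$ by Koizumi \cite{Koizumi}, and then to $10$ by Dillon, Koizumi, and Luo \cite{DKL}, who combined five forbidden graphs with a computer search.
H\"ofer \cite{Hofer} proved $N\leq 9$ by linear algebra alone.
Finally, Kitamura, Liu, Mati\'c, Radoi\v{c}i\'c, and Spomer \cite{KLMRS} gave a computer-assisted proof that $N=7$.

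The purpose of this note is to give a simpler proof of the main theorem of \cite{DKL}:

\begin{theorem}\label{main}
No $11$ lines in $\R^3$ have all their pairwise distances equal to $1$.
\end{theorem}

We reduce the problem to a statement about a single matrix.
Call a real symmetric $n\times n$ matrix $T=(a_{ij})$ \emph{admissible} if
\begin{itemize}
    \item[(A1)] $a_{ij}=0$ exactly when $i=j$, and
    \item[(A2)] $\sum_{i,j}c_ic_ja_{ij}^2\leq 0$ for every $c\in\R^n$ with $\sum_i c_i=0$.
\end{itemize}
Say that $T$ has \emph{type $(p,q)$} if it has at most $p$ positive and at most $q$ negative eigenvalues.
By the spectral theorem and Sylvester's law of inertia, this holds if and only if
\[
    T=UU\tp-VV\tp
\]
for some real $n\times p$ matrix $U$ and $n\times q$ matrix $V$.
Both admissibility and having type $(p,q)$ are inherited by principal submatrices.

\begin{theorem}\label{geometry}
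If there are $n$ lines in $\R^3$, no two parallel, whose pairwise distances all equal $1$, then there is an admissible $n\times n$ matrix of type $(3,3)$.
\end{theorem}

\begin{theorem}\label{matrix}
Let $p,q\in\{1,2,3\}$. An admissible $n\times n$ matrix of type $(p,q)$ satisfies $n\leq pq+1$.
\end{theorem}

These two statements give the bound $10=3\cdot3+1$, once parallel lines are dealt with as in \cite{Koizumi,DKL}.

\begin{proof}[Proof of Theorem \ref{main}]
Consider $n$ lines at pairwise distance $1$.
If no two are parallel, then $n\leq 10$ by Theorems \ref{geometry} and \ref{matrix}.

Otherwise, project orthogonally along two parallel lines of the family.
They become points $P,Q$ at distance $1$ in a plane, and the image of every other line is at distance $1$ from both $P$ and $Q$.
If this image is a point, it forms an equilateral triangle with $P$ and $Q$; this accounts for at most two lines.
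If the image is a line, it cannot separate $P$ from $Q$, since $\|P-Q\|<2$, so it is one of the two parallels to $PQ$ at distance $1$.
Hence the remaining lines lie in two fixed planes.
Disjoint lines in a plane are parallel, so each of these planes contains at most two lines of the family.
Thus $n\leq 2+2+4=8$.
\end{proof}

The matrix in Theorem \ref{geometry}, and the observation that it has type $(3,3)$, are due to Koizumi \cite{Koizumi}.
The closest earlier argument is H\"ofer's.
He also squares the entries of this matrix, and the rank estimate in Lemma \ref{descent} below is the one in \cite[Lemma 5]{Hofer}.
His proof keeps the distance condition as an equation, which involves two quadratic forms on $\R^6$.
Its main step \cite[Lemma 4]{Hofer} puts this pair of forms into a normal form on a subspace of $\R^6$, and then constructs, with several cases, a large positive definite space of symmetric matrices.
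We keep only the inequality (A2), which refers to $T$ alone.
There is then just one form to diagonalize, so the spectral theorem replaces that step.
We also have no need to show that any three directions are linearly independent \cite[Lemma 1(b)]{Hofer}.

Theorems \ref{geometry} and \ref{matrix} are proved in Sections \ref{sec:geometry} and \ref{sec:matrix}.
Appendix \ref{sec:nine}, which is not needed for Theorem \ref{main}, recovers H\"ofer's bound $N\leq 9$.

\section{Proof of Theorem \ref{geometry}}\label{sec:geometry}

For a real matrix $M$, let $\|M\|^2$ be the sum of the squares of its entries.
Both this section and the next use the identity
\begin{equation}\label{eq:tensor}
    \sum_{i,j}c_ic_j\langle z_i,z_j\rangle\langle w_i,w_j\rangle=\Bigl\|\sum_i c_iz_iw_i\tp\Bigr\|^2
\end{equation}
for real numbers $c_i$ and column vectors $z_i,w_i$, which follows by expanding the right side.
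This passage to rank-one matrices is familiar from Gerzon's bound for equiangular lines; see \cite{LS}.

\begin{proof}[Proof of Theorem \ref{geometry}]
Let the lines be $\R x_i+y_i$ with $\|x_i\|=1$, and put
\[
    m_i=y_i\times x_i,\qquad u_i=x_i+\tfrac12m_i,\qquad v_i=x_i-\tfrac12m_i.
\]
Define $T=(a_{ij})$ by
\[
    a_{ij}=\langle x_i\times x_j,\,y_i-y_j\rangle
    =\langle m_i,x_j\rangle+\langle x_i,m_j\rangle
    =\langle u_i,u_j\rangle-\langle v_i,v_j\rangle.
\]
Then $T=UU\tp-VV\tp$, where $U$ and $V$ have rows $u_i\tp$ and $v_i\tp$, so $T$ has type $(3,3)$.

For $i\neq j$, the distance between the $i$th and $j$th lines is $|a_{ij}|/\|x_i\times x_j\|$.
Therefore
\[
    a_{ij}^2=\|x_i\times x_j\|^2=1-\langle x_i,x_j\rangle^2,
\]
and this is also true for $i=j$.
As no two lines are parallel, (A1) holds.
By \eqref{eq:tensor}, every $c\in\R^n$ satisfies
\begin{equation}\label{eq:upper}
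    \sum_{i,j}c_ic_ja_{ij}^2=\Bigl(\sum_i c_i\Bigr)^2-\Bigl\|\sum_i c_ix_ix_i\tp\Bigr\|^2\leq\Bigl(\sum_i c_i\Bigr)^2,
\end{equation}
which gives (A2).
\end{proof}

\section{Proof of Theorem \ref{matrix}}\label{sec:matrix}

Let $T=UU\tp-VV\tp$, so that $a_{ij}=\langle u_i,u_j\rangle-\langle v_i,v_j\rangle$, where $u_i\tp$ and $v_i\tp$ are the rows of $U$ and $V$.
For $c\in\R^n$, write $C=\diag(c_1,\dots,c_n)$; thus $U\tp CV=\sum_i c_iu_iv_i\tp$.
Squaring $a_{ij}$ and applying \eqref{eq:tensor} to each of the three terms gives
\begin{equation}\label{eq:square}
    \sum_{i,j}c_ic_ja_{ij}^2=\|U\tp CU\|^2+\|V\tp CV\|^2-2\|U\tp CV\|^2.
\end{equation}
The idea is to choose $c$ so that the negative term vanishes.

\begin{lemma}\label{descent}
Let $T=UU\tp-VV\tp$ be an admissible $n\times n$ matrix, where $U$ and $V$ each have at most three columns.
Suppose that some nonzero $c\in\R^n$ satisfies
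\begin{equation}\label{eq:system}
    \sum_i c_i=0\qquad\text{and}\qquad U\tp CV=0.
\end{equation}
Then some proper principal submatrix of $T$ is a counterexample to Theorem \ref{matrix}.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:square} is at most $0$ by (A2), so $U\tp CU=0$ and $V\tp CV=0$.
Since also $U\tp CV=0$ and $V\tp CU=0$, we get
\[
    TCT=(UU\tp-VV\tp)\,C\,(UU\tp-VV\tp)=0.
\]
Let $T'$ and $C'$ be the principal submatrices of $T$ and $C$ on the indices $i$ with $c_i\neq0$, and let $k$ be the number of these indices.
Then $T'C'T'=0$ and $C'$ is invertible.
So $C'$ maps the image of $T'$ injectively into the kernel of $T'$, and hence $k\geq 2\rank T'$.

Let $T'$ have exactly $r$ positive and $s$ negative eigenvalues.
We have $r,s\leq3$ because $T$ has type $(3,3)$.
Moreover $k\geq2$, since $\sum_i c_i=0$.
By (A1), the matrix $T'$ is therefore nonzero and has trace $0$, so $r,s\geq1$.
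It follows that
\[
    k\geq 2(r+s)=rs+4-(r-2)(s-2)\geq rs+3.
\]
Deleting the last row and column of $T'$ leaves an admissible matrix of type $(r,s)$ and order $k-1\geq rs+2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
Among all counterexamples, for all $p,q\in\{1,2,3\}$, take one of smallest order $n$.
Write it as $T=UU\tp-VV\tp$, where $U$ has $p$ columns, $V$ has $q$ columns, and $n\geq pq+2$.
Then \eqref{eq:system} is a system of $pq+1$ homogeneous linear equations in the $n$ unknowns $c_i$, so it has a nonzero solution.
Lemma \ref{descent} now produces a smaller counterexample, a contradiction.
\end{proof}

\section{Concluding remarks}

The proofs in \cite{Koizumi,DKL} rest on the signature of the matrix $(|a_{ij}|)$, which is found from a power series, and on the pattern of signs of the $a_{ij}$.
The proof above uses neither.
Condition (A2) is what remains of the power series argument in \cite[Lemma 3]{Koizumi} when $\sqrt{1-t^2}$ is replaced by the polynomial $1-t^2$.

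The hypothesis $p,q\leq3$ enters only through the inequality $(r-2)(s-2)\leq1$.
We do not know whether the bound of Theorem \ref{matrix} is attained for $p=q=3$.
Nor do we know a proof of the sharp bound $N\leq7$ of \cite{KLMRS} that avoids a computer.

\appendix

\section{Proof of \texorpdfstring{$N\leq 9$}{N <= 9}}\label{sec:nine}

For the matrices $U$ and $V$ of Section \ref{sec:geometry}, the first equation in \eqref{eq:system} follows from the other nine.
This saves one line.

\begin{theorem}[H\"ofer \cite{Hofer}]
No $10$ lines in $\R^3$ have all their pairwise distances equal to $1$.
\end{theorem}

\begin{proof}
Suppose that ten such lines exist.
No two are parallel, since we saw in the proof of Theorem \ref{main} that a family with a parallel pair has at most $8$ members.
Take $T$, $U$, and $V$ as in Section \ref{sec:geometry}.
The nine equations $U\tp CV=0$ have a nonzero solution $c\in\R^{10}$.
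Put $\sigma=\sum_i c_i$, $A=U\tp CU$, and $B=V\tp CV$.
Since $u_i+v_i=2x_i$ has length $2$,
\[
    4\sigma=\sum_i c_i\|u_i+v_i\|^2=\tr A+\tr B+2\tr(U\tp CV)=\tr A+\tr B.
\]
Apply the Cauchy--Schwarz inequality to the six diagonal entries of $A$ and $B$, and then use \eqref{eq:square} and \eqref{eq:upper}:
\[
    16\sigma^2\leq 6\bigl(\|A\|^2+\|B\|^2\bigr)=6\sum_{i,j}c_ic_ja_{ij}^2\leq 6\sigma^2.
\]
Hence $\sigma=0$, so $c$ satisfies \eqref{eq:system}, and Lemma \ref{descent} contradicts Theorem \ref{matrix}.
\end{proof}

\end{document}
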